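# Dyonic AdS Black Holes in Einstein-Born-Infeld Theory with Arbitrary Fluxes in All Dimensions

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We consider static homogeneous AdS black holes of Einstein-Born-Infeld gravity in every dimension $D\ge4$, with an electric charge and independent magnetic fluxes. The horizon is a product of flat and hyperbolic factors, and is in general anisotropic. We prove that exactly one such black hole exists for each choice of charges and positive temperature. The proof recasts the Einstein equations as a convex variational problem. We derive the first law and the Smarr relations, and show that the specific heat obeys the sharp bound $0<C_Q\le(D-2)S$. In odd dimensions, any magnetic flux excludes an inner horizon.

## 1 Introduction

Born and Infeld [1] introduced their nonlinear electrodynamics to give a point charge finite energy. The same determinant later reappeared in the effective action of open strings [2]. The static solutions of Einstein-Born-Infeld (EBI) theory in four dimensions were found in [3], and the electric (A)dS black holes in higher dimensions in [4].

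Magnetic fields are harder to include, since above four dimensions they usually single out directions on the horizon. Li, Lü and Wei [5] obtained dyonic AdS planar black holes, up to a quadrature, and established their first law. Their construction requires $D$ to be even and all the 2-planes to carry the same flux. Later extensions to higher-curvature gravity and to Kähler horizons [6, 7] likewise keep a single warp factor.

When either requirement is dropped, the field equations become a coupled nonlinear system. Even in Maxwell theory, the corresponding magnetic and dyonic branes of D'Hoker and Kraus [8, 9] were found numerically. Exact solutions have been obtained by restoring isotropy with several gauge fields [10], or by giving up AdS asymptotics [11]. The rigorous constructions of Chruściel, Delay and Klinger [12] are perturbative about vacuum solutions.

In this paper we remove both requirements, with no smallness assumption. Write $N=D-2$ and $n=\lfloor N/2\rfloor$. The horizon is a product of $n$ surfaces of constant curvatures $k_i\le0$, with one further flat direction if $D$ is odd. The $i$-th surface carries the flux $p_i$. Planar black holes have all $k_i=0$.

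**Theorem.** *Let $D\ge4$, $\Lambda<0$ and $0<b\le\infty$, where $b$ is the Born-Infeld parameter. Let the electric charge parameter $q$, the fluxes $p_i$ and the curvatures $k_i\le0$ be arbitrary.*

1. *For every $T>0$ there is exactly one black hole of the form (2.3), (2.4) with temperature $T$. Its horizon data and thermodynamical quantities are real-analytic in $T$, $q$ and $p_i$.*
2. *It satisfies the first law (4.5) and the Smarr relation (4.7), and also (4.8) if it is planar.*
3. *Its specific heat at fixed charges obeys $0<C_Q\le(D-2)S$. Equality holds only for the neutral planar black hole.*
4. *If $D$ is odd and some $p_i\neq0$, it has no regular inner horizon.*

The solutions of [5] with $\Lambda<0$ and $k\le0$ are isotropic members of this family. The value $b=\infty$ denotes Maxwell theory, and includes the non-extremal branes of [8].

Sec. 2 reduces the field equations. Sec. 3 proves uniqueness and existence, and Sec. 4 treats the thermodynamics. Sec. 5 discusses inner horizons and gives examples, and Sec. 6 concludes.

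## 2 EBI theory and its reduced equations of motion

We use the conventions of [5]. The Lagrangian is

$$
\mathcal L=\sqrt{-g}\,(R-2\Lambda_0)-b^2\sqrt{-h},\qquad h_{\mu\nu}=g_{\mu\nu}+\frac{F_{\mu\nu}}{b}, \tag{2.1}
$$

where $\Lambda_0=\Lambda-b^2/2$ and $\Lambda=-N(N+1)/(2L^2)$. The equations of motion are

$$
G^{\mu\nu}+\Lambda_0g^{\mu\nu}+\frac{b^2}{2}\frac{\sqrt{-h}}{\sqrt{-g}}(h^{-1})^{(\mu\nu)}=0,\qquad
\partial_\mu\Big(\sqrt{-h}\,(h^{-1})^{[\mu\nu]}\Big)=0 . \tag{2.2}
$$

Let $\theta^a$, $a=1,\dots,N$, be an orthonormal coframe of the base, with $\theta^{2i-1},\theta^{2i}$ on the $i$-th surface. We take

$$
ds^2=-f\,dt^2+\frac{d\rho^2}{f}+\sum_a e^{2u_a}(\theta^a)^2,\qquad
F=E\,d\rho\wedge dt+\sum_i p_i\,\theta^{2i-1}\wedge\theta^{2i}. \tag{2.3}
$$

Here $f,E,u_a$ depend on $\rho$, and $u_{2i-1}=u_{2i}$ if $k_i\ne0$. By a *black hole* we mean a solution that is smooth on $\rho\ge\rho_+$, has $f>0$ for $\rho>\rho_+$, and satisfies

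$$
f(\rho_+)=0,\quad f_\rho(\rho_+)=4\pi T>0,\qquad
\frac{f}{\rho^2}\to\frac1{L^2},\quad \frac{e^{u_a}}{\rho}\to1\quad(\rho\to\infty). \tag{2.4}
$$

Solutions related by a shift of $\rho$ are identified.

Define

$$
\sigma_i=u_{2i-1}+u_{2i},\quad B_i=\frac{p_i}{b}e^{-\sigma_i},\quad \mathcal D=\frac qb e^{-\sum_au_a},\quad Z=\prod_i(1+B_i^2)+\mathcal D^2 .
$$

The gauge field equation integrates to $E=b\mathcal D/\sqrt Z$, with $q$ the integration constant. It follows that $\sqrt{-h}/\sqrt{-g}=(Z-\mathcal D^2)/\sqrt Z$. The symmetric part of $h^{-1}$ has eigenvalue $Z/(Z-\mathcal D^2)$ in the $(t,\rho)$ plane, $1/(1+B_i^2)$ on the $i$-th surface, and $1$ in the unpaired direction.

All the sources can now be expressed through one function on $\mathbb R^N$,

$$
w(u)=|\Lambda|-\varepsilon(u),\qquad \varepsilon=\frac{b^2}{2}\big(\sqrt Z-1\big)-\sum_ik_ie^{-\sigma_i}. \tag{2.5}
$$

For $k_i=0$, the Einstein equations read $G^t{}_t=G^\rho{}_\rho=w$ and $G^a{}_a=w+\partial_aw$, with no sum on $a$. A curved surface adds $k_ie^{-\sigma_i}$ to its Ricci eigenvalues, and the last term of (2.5) accounts for this.

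We write

$$
\mathbf 1=(1,\dots,1),\qquad w_s=\mathbf 1\cdot\nabla w,\qquad \hat w=\nabla w-\frac{w_s}{N}\mathbf 1,\qquad r^N=e^{\sum_au_a}.
$$

The spatial Ricci equations and the equation $R^t{}_t=R^\rho{}_\rho$ become

$$
\big(fr^Nu_{a,\rho}\big)_\rho=r^N\Big(\frac{2w}{N}-\hat w_a\Big),\qquad \sum_a\big(u_{a,\rho\rho}+u_{a,\rho}^2\big)=0 . \tag{2.6}
$$

Given (2.6), the Bianchi identity says that $r_\rho$ times the remaining equation vanishes. We shall see that $r_\rho\geq1$, so (2.6) is the full system.

Our analysis rests on three properties of $w$.

**(W1)** $w$ is concave. Indeed, $Z$ is a sum of exponentials of linear functions of $u$ with non-negative coefficients. Hence $\log Z$ is convex, and so is $\sqrt Z$. The curvature terms in $\varepsilon$ are convex because $k_i\le0$.

**(W2)** $\varepsilon\ge0$ and $w_s\ge0$, with $w_s>0$ wherever $\varepsilon>0$.

**(W3)** $\varepsilon$ is an analytic function of the monomials $p_i^2e^{-2\sigma_i}$, $q^2r^{-2N}$ and $|k_i|e^{-\sigma_i}$, and vanishes with them. A bound on $\varepsilon$ bounds all the monomials. When they are bounded, $\varepsilon$, $\nabla\varepsilon$ and $\nabla^2\varepsilon$ are at most a constant times their sum.

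In Maxwell theory the first term of $\varepsilon$ is replaced by $\frac14\big(\sum_ip_i^2e^{-2\sigma_i}+q^2r^{-2N}\big)$. The three properties still hold.

In the planar case the diagonal ansatz is no restriction. Allow a general spatial metric $\gamma(\rho)$ and a general constant magnetic 2-form $P$. Choose a basis in which $\gamma(\rho_+)=1$ and $P$ is block diagonal. The spatial Einstein equations integrate to

$$
\gamma^{-1}\gamma_\rho=\frac{1}{f\sqrt{\det\gamma}}\int_{\rho_+}^\rho\mathcal S(\gamma)\,d\rho ,
$$

where $\mathcal S$ is smooth and covariant under rotations preserving $P$. Since $(\rho-\rho_+)/f$ is bounded near the horizon, for given $f$ this equation has at most one solution with $\gamma(\rho_+)=1$. Therefore $\gamma(\rho)$ is invariant under the rotations of each 2-plane, and so is diagonal.

## 3 Dyonic black holes in general dimensions

### 3.1 Local solution

Write $u=s\mathbf 1+\chi$, where $s=\log r$ and $\sum_a\chi_a=0$. The second equation in (2.6) is $Nr_{\rho\rho}/r=-|\chi_\rho|^2$. Thus $r$ is concave in $\rho$. Since $r/\rho\to1$, we have $r_\rho=e^A$ with $A\ge0$ and $A\to0$ at infinity.

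We use $s$ as the radial coordinate, denote $d/ds$ by a prime, and set

$$
m=fr^{N-1}e^{A},\qquad \nu=r^{N+1}e^{-A},\qquad v=\chi',\qquad\kappa=m' .
$$

Equations (2.6) become

$$
A'=-\frac{|v|^2}{N},\qquad m'=\frac2N\nu w,\qquad (mv)'=-\nu\hat w . \tag{3.1}
$$

A subscript $+$ denotes a horizon value. The boundary conditions are

$$
m_+=0,\quad\kappa_+=4\pi Tr_+^N;\qquad A\to0,\quad\chi\to0,\quad \frac{L^2m}{r^{N+1}}\to1 . \tag{3.2}
$$

At infinity $w\to|\Lambda|$ and $\nabla w\to0$. The last equation in (3.1) then gives $v\to0$, and hence $w'\to0$.

We first show that **$w>0$ throughout the exterior of any black hole**. It is positive at the horizon, because $\kappa_+>0$, and it is positive at infinity. From (3.1),

$$
(mw')'=m\,\nabla^2w(u',u')+\frac2N\nu\,w\,w_s-\nu|\hat w|^2 .
$$

Suppose that $w$ had an interior minimum with $w\le0$. There $w'=0$ and the left side is non-negative, while each term on the right is non-positive. So $\hat w=0$ at that point. But then $w'=w_s>0$ by (W2), a contradiction.

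It follows that $\kappa>0$, and $m\in[0,\infty)$ is itself a global radial coordinate. Denote $d/dm$ by a dot and introduce

$$
\Pi=\frac{2mv}{N},\qquad Y=\kappa+\frac{m|v|^2}{N}.
$$

Using

$$
\dot\kappa=(\log\kappa)'=N+1+\frac{|v|^2}{N}+\frac{w'}{w},\qquad w'=w_s+\hat w\cdot v, \tag{3.3}
$$

we find

$$
\dot s=\frac1\kappa,\qquad\dot\chi=\frac v\kappa,\qquad\dot\Pi=-\frac{\hat w}{w},\qquad\dot Y=N+1+\frac{w_s}{w}. \tag{3.4}
$$

Conversely, a solution of (3.4) with $\kappa,w>0$ solves (3.1) if we define $A$ by $\kappa=2\nu w/N$.

These are the Euler-Lagrange equations of

$$
I=\int dm\left(\frac{m|\dot\chi|^2}{N\dot s}-\log\dot s-(N+1)s-\log w(u)\right), \tag{3.5}
$$

with momenta $\Pi$ and $-Y$. The integrand is jointly convex in $(u,\dot u)$ on the domain $\dot s>0$, $w>0$. Exposing convexity by using a cumulative mass as the coordinate is familiar from McCann's work on interacting gases [13].

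Given horizon data $(u_+,\kappa_+)$ with $w(u_+)>0$ and $\kappa_+>0$, a regular solution satisfies

$$
v=-\frac N2\Big\langle\frac{\hat w}{w}\Big\rangle,\qquad
Y=\kappa_++m\Big\langle N+1+\frac{w_s}{w}\Big\rangle,\qquad
u=u_++\int_0^m\frac{\mathbf 1+v}{\kappa}\,dm . \tag{3.6}
$$

Here $\langle X\rangle=m^{-1}\int_0^mX\,dm$ and $\kappa=Y-m|v|^2/N$. For small $m$, (3.6) defines a contraction for $u$, both on continuous functions and on holomorphic functions in a disc. The local solution therefore exists, is unique, and is analytic in $m$, the horizon data and the parameters.

### 3.2 A concavity property

Differentiate (3.3) with respect to $s$. We have $w''=\nabla^2w(u',u')+\hat w\cdot v'$, and (3.1) gives $mv'=-\nu(\hat w+2wv/N)$. Hence

$$
(\log\kappa)''=-\Big(\frac{w'}{w}\Big)^2-\frac{m|v'|^2}{\nu w}+\frac{\nabla^2w(u',u')}{w}\le0 . \tag{3.7}
$$

At infinity $(\log\kappa)'\to N+1$, so $(\log\kappa)'\ge N+1$ everywhere. Thus every black hole satisfies

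$$
\kappa\ge\kappa_++(N+1)m,\qquad \frac{2\pi NT}{r_+}=w_+e^{-A_+}\le we^{-A}\le|\Lambda| . \tag{3.8}
$$

In particular $m'/m\ge N+1$. An integration by parts then gives

$$
\langle r^{-\alpha}\rangle\le\frac{N+1}{N+1-\alpha}\,r^{-\alpha},\qquad\alpha=1,2 . \tag{3.9}
$$

### 3.3 Uniqueness

Consider two solutions of (3.1), (3.2) with the same $(q,p_i,k_i,\Lambda,b)$ and arbitrary temperatures. Let $\Delta$ denote their difference at equal $m$, and a bar their mean. Define

$$
G=\Delta\Pi\cdot\Delta\chi-\Delta Y\,\Delta s .
$$

We have

$$
\Delta\dot\chi=\bar v\,\Delta\dot s+\bar{\dot s}\,\Delta v,\qquad \Delta|v|^2=2\bar v\cdot\Delta v,\qquad \Delta\kappa=-\kappa_1\kappa_2\,\Delta\dot s .
$$

Equations (3.4) therefore give

$$
\dot G=\kappa_1\kappa_2(\Delta\dot s)^2+\frac{2m}{N}\,\bar{\dot s}\,|\Delta v|^2-\Delta(\nabla\log w)\cdot\Delta u . \tag{3.10}
$$

The last contribution is non-negative, since $\log w$ is concave on the convex set $\{w>0\}$. At the horizon, $G=-\Delta\kappa_+\Delta s_+$.

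We claim that $G\to0$ at infinity. Below, $K$ denotes a constant that may change from line to line. From $\Delta v=N\Delta\Pi/(2m)$, $\Delta\kappa=\Delta Y-\bar v\cdot\Delta\Pi$, (3.8) and (W3), we have for large $m$

$$
|\Delta\dot u|\le\frac{K}{m^2}\big(|\Delta\Pi|+|\Delta Y|\big),\qquad
|\Delta\dot\Pi|+|\Delta\dot Y|\le\frac{K}{m^{\beta}}|\Delta u| .
$$

Here we may take any irrational $\beta$ with $0<\beta<2/(N+1)$. By (3.2), $\Delta u\to0$. A bound $\Delta u=O(m^{-\alpha})$ with $\alpha+\beta\neq1$ thus implies

$$
\Delta\Pi,\ \Delta Y=O(1+m^{1-\alpha-\beta}),\qquad\Delta u=O(m^{-1}+m^{-\alpha-\beta}).
$$

Starting from $\alpha=0$, finitely many steps give $\Delta u=O(1/m)$, with $\Delta\Pi$ and $\Delta Y$ bounded. This proves the claim.

Integrating (3.10), we obtain

$$
\Delta\kappa_+\Delta s_+\ge\int_0^\infty\Big(\kappa_1\kappa_2(\Delta\dot s)^2+\frac{2m}{N}\bar{\dot s}\,|\Delta v|^2\Big)dm . \tag{3.11}
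$$

Now $\Delta s_+=-\int_0^\infty\Delta\dot s\,dm$. The first inequality in (3.8) gives

$$
\int_0^\infty\frac{dm}{\kappa_1\kappa_2}\le\frac{\Delta\log\kappa_+}{(N+1)\,\Delta\kappa_+},
$$

where the right side is understood as a limit if $\Delta\kappa_+=0$. The Cauchy-Schwarz inequality turns (3.11) into $\Delta\log\kappa_+\,\Delta s_+\ge(N+1)(\Delta s_+)^2$. Since $\kappa_+=4\pi Te^{Ns_+}$, this is

$$
\boxed{\;\Delta\log T\;\Delta\log r_+\ \ge\ (\Delta\log r_+)^2 .\;} \tag{3.12}
$$

If the temperatures agree, then $\Delta s_+=0$. The integral in (3.11) must vanish, so $\Delta\dot u=0$ and the two solutions coincide. This proves uniqueness.

We did not assume that $u_{2i-1}=u_{2i}$. Exchanging these two functions is a symmetry of (3.1), (3.2), so their equality follows from uniqueness.

We shall also need the linearized statement. Let $\delta u(m)$ be a regular solution of the linearization of (3.4) about a black hole, with fixed parameters and $\delta u\to0$ at infinity. The identity (3.10) and the falloff estimates hold with $\Delta$ replaced by $\delta$ and the two backgrounds equal. Consequently

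$$
\delta\kappa_+\delta s_+\ge\int_0^\infty\Big(\kappa^2(\delta\dot s)^2+\frac{2m}{N\kappa}|\delta v|^2\Big)dm\ge(N+1)\,\kappa_+(\delta s_+)^2 . \tag{3.13}
$$

In particular, $\delta s_+=0$ forces $\delta u\equiv0$ and $\delta\kappa_+=0$.

### 3.4 Global solution

Fix $T>0$ and replace $(q,p_i,k_i)$ by $\tau(q,p_i,k_i)$, with $0\le\tau\le1$. At $\tau=0$ we have the neutral planar black hole,

$$
\chi=A=0,\qquad m=\frac{r^{N+1}-r_+^{N+1}}{L^2},\qquad r_+=\frac{4\pi L^2T}{N+1}.
$$

We show that the set of $\tau$ for which a solution exists is both open and closed.

**Openness.** In the variables $z_a=e^{-u_a}$, $v$ and $\eta=m/\kappa$, the system is autonomous in $\log m$:

$$
m\dot z_a=-\eta(1+v_a)z_a,\qquad m\dot v=-v-\frac{N\hat w}{2w},\qquad m\dot\eta=\eta(1-\eta\dot\kappa), \tag{3.14}
$$

with $\dot\kappa$ given by (3.3). The right sides are analytic near the point $z=v=0$, $\eta=1/(N+1)$, to which every black hole converges. This fixed point has eigenvalues $-1/(N+1)$ and $-1$, so it is a sink. The same holds with $s$ as the time variable, since the two vector fields differ by the factor $\eta$.

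All nearby horizon data and parameters, including complex ones, therefore give solutions that approach the sink at a uniform exponential rate. The limit

$$
c=\lim_{m\to\infty}\Big(u-\frac{\log(L^2m)}{N+1}\,\mathbf 1\Big)
$$

exists, because the derivative of the bracket with respect to $\log m$ is $\eta(\mathbf 1+v)-\mathbf 1/(N+1)$. By uniform convergence, $c$ is analytic and the limit may be differentiated.

The conditions (3.2) are equivalent to

$$
c=0,\qquad\kappa_+=4\pi Te^{Ns_+}.
$$

Indeed, $A\to0$ then follows from $\kappa=2\nu w/N$ and $\eta\to1/(N+1)$. These are $N+1$ equations for the $N+1$ unknowns $(u_+,\kappa_+)$.

A vector in the kernel of their Jacobian gives a linearized solution with $\delta u\to0$ and $\delta\kappa_+=N\kappa_+\delta s_+$. By (3.13) it vanishes. The implicit function theorem now gives openness, together with analytic dependence on $T$ and the parameters.

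**Closedness.** We derive bounds that are uniform in $\tau$, in three steps.

*(i) Lower bound on $r_+$.* By (3.8), $r_+\ge4\pi L^2T/(N+1)$.

*(ii) Upper bound on $r_+$.* Let $\varepsilon_0=\varepsilon(s\mathbf 1)$ and $w_0=|\Lambda|-\varepsilon_0$. For $r\ge1$ we have $\varepsilon_0\le K/r^2$. Suppose that $r_+$ is large, so that $w_0>0$ in the whole exterior.

Concavity gives $w_0\le w-\chi\cdot\hat w$. Using also $0<w\le|\Lambda|$, we find

$$
\frac{d}{dm}(m\,\chi\cdot v)=\frac{m|v|^2}{\kappa}-\frac{N\chi\cdot\hat w}{2w}\ge-\frac N2\Big(1-\frac{w_0}{w}\Big)\ge-\frac{N\varepsilon_0}{2|\Lambda|}.
$$

By (3.9), $\chi\cdot v\ge-K/r^2$. Integration from infinity gives $|\chi|^2\le K/r^2$.

It follows that $\varepsilon+|\nabla\varepsilon|\le K/r^2$, and that $w\ge|\Lambda|/2$ if $r_+$ is large enough. Then (3.6) and (3.9) give $|v|\le K/r^2$, and so $A\le K/r^4$. Therefore

$$
4\pi T=\frac2Nr_+w_+e^{-A_+}=\frac{(N+1)r_+}{L^2}\Big(1+O(r_+^{-2})\Big), \tag{3.15}
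$$

with constants independent of $T$ and $\tau$. At fixed $T$ this bounds $r_+$ from above.

*(iii) Bounds in the whole exterior.* With $r_+$ bounded, (3.8) gives a uniform positive lower bound on $we^{-A}$. Since $A\ge0$ and $w\le|\Lambda|$, we have $w\ge1/K$ and $A\le K$. Hence $\int|v|^2ds=NA_+\le K$, and

$$
|\chi(s)-\chi_+|\le K\sqrt{s-s_+}.
$$

Each monomial in (W3) is bounded at the horizon, because $\varepsilon_+<|\Lambda|$. At fixed $\chi$ it decays at least as fast as $r^{-2}$. Along the solution it is therefore at most

$$
K\exp\big(-2(s-s_+)+K\sqrt{s-s_+}\,\big)\le K/r .
$$

Using (3.6), (3.9) and (3.1) in turn, we obtain

$$
|v|+|\chi|+A+\Big|\frac{L^2m}{r^{N+1}}-1\Big|\le\frac Kr,\qquad w\ge\frac1K,\qquad\kappa\ge\kappa_+\ge\frac1K . \tag{3.16}
$$

Now take solutions with $\tau_j\to\tau$. On bounded intervals of $m$, the functions $u,\Pi,Y$ and their first derivatives are uniformly bounded. A subsequence converges locally uniformly, and its limit solves (3.6) and obeys (3.16). The limit is thus a black hole of temperature $T$.

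A solution therefore exists at $\tau=1$. This completes the proof of part 1 for the horizon data. The analyticity of the mass and the potentials follows from the next section.

## 4 Thermodynamics

### 4.1 Mass and charges

At large $r$ we have

$$
\begin{aligned}
\chi&=\sum_{2\le2j\le N}\chi_jr^{-2j}+O(r^{-N-1}\log r),\\
A&=\sum_{4\le2j\le N+2}A_jr^{-2j}+O(r^{-N-3}\log r),\\
m&=\frac{r^{N+1}}{L^2}+\sum_{2\le2j\le N}m_jr^{N+1-2j}+m_{\log}\log r-\mu+o(1).
\end{aligned} \tag{4.1}
$$

The expansion of $v$ is the termwise derivative of that of $\chi$, with the same order of remainder.

This is the usual near-boundary recursion [14], and here it follows directly from (3.1). By (W3), $\varepsilon$ and $\hat w$ are analytic in $r^{-2}$ and $\chi$, and vanish at $r^{-2}=0$. We start from $\chi,v=O(r^{-2})$, which follows from (3.6) and (3.9). If $\chi$ and $v$ are known to some order, then $w$, $\hat w$ and $A$ are known to two further orders. Integrating the equations for $m$ and $mv$ extends the expansion of $v$ and $\chi$ by these two orders.

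The integration constants first enter at relative order $r^{-N-1}$. A logarithm can arise at that order only if $N+1$ is even, so $m_{\log}=0$ in even dimensions. The charge $q$ first enters at relative order $r^{-2N}$, which is later still. Thus $\chi_j$, $A_j$, $m_j$ and $m_{\log}$ depend only on $(p_i,k_i,\Lambda,b)$.

At large $r$ these estimates are uniform for nearby complex parameters, by Sec. 3.4. Hence $\mu$ is analytic, and (4.1) may be differentiated with respect to the parameters.

Let $\omega$ be the volume of a compact quotient of the base, and $\omega_i$ the area of its $i$-th factor. We define

$$
M=\frac{N\omega\mu}{16\pi},\qquad S=\frac{\omega r_+^N}{4},\qquad Q_e=\frac{\omega q}{16\pi},\qquad Q_i=\frac{\omega_ip_i}{16\pi}. \tag{4.2}
$$

For equal fluxes, $M$ is the gravitational mass of [5]. In odd dimensions, changing the scale inside $\log r$ shifts $M$ by a term independent of $T$ and $q$.

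### 4.2 Wald formalism and the first law

Let $\delta$ now be a variation within our family, at fixed $r$ and $k_i$. Let $\delta_0w$ be the change of $w$ due to its explicit dependence on $(q,p_i,\Lambda,b)$. From (3.1),

$$
\delta m'=\frac2N\nu(\hat w\cdot\delta\chi+\delta_0w)-m'\delta A,\qquad\delta A'=-\frac2Nv\cdot\delta v .
$$

Together with $(mv)'=-\nu\hat w$, these give the radial form of Wald's identity [15],

$$
\Big(\delta m+m\,\delta A+\frac2Nm\,v\cdot\delta\chi\Big)'=\frac2N\nu\,\delta_0w . \tag{4.3}
$$

At the horizon the bracket equals $-\kappa_+\delta s_+$.

By (4.1), each term in the integrated identity has the form of positive powers of $r$, a multiple of $\log r$, a constant and an $o(1)$ remainder. We call the constant its finite part, f.p. Define

$$
\Theta=\mathrm{f.p.}\Big(m\,\delta A+\frac2Nm\,v\cdot\delta\chi\Big)=\sum_\lambda\Theta_\lambda\,\delta\lambda,\qquad\lambda\in\{p_i,\Lambda,b\}.
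$$

Since $v,\delta\chi=O(r^{-2})$ and $\delta A=O(r^{-4})$, neither $\mu$ nor the remainders in (4.1) contribute to $\Theta$. It is therefore fixed by the recursion, and contains neither $\delta T$ nor $\delta q$. It vanishes in even dimensions, where only odd powers of $r$ occur.

The finite part of the integral of (4.3) is

$$
\delta\mu=\kappa_+\delta s_++\Theta-\frac2N\,\mathrm{f.p.}\!\int_{s_+}^\infty\nu\,\delta_0w\,ds . \tag{4.4}
$$

We multiply by $N\omega/16\pi$ and use $\nu\,ds=r^Nd\rho$ and $\partial_qw=-E/(2r^N)$. The result is the first law

$$
dM=TdS+\Phi_e\,dQ_e+\sum_i\Phi_i\,dQ_i+\Psi_\Lambda\,d\Lambda+\Psi_b\,db , \tag{4.5}
$$

where

$$
\Phi_e=\int_{\rho_+}^\infty E\,d\rho,\qquad
\Psi_\lambda=\frac{\omega}{8\pi}\Big(\frac N2\Theta_\lambda-\mathrm{f.p.}\!\int_{s_+}^\infty\nu\,\partial_\lambda w\,ds\Big),\qquad
\Phi_i=\frac{16\pi}{\omega_i}\Psi_{p_i}. \tag{4.6}
$$

The terms involving $b$ are absent in Maxwell theory.

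The Smarr relations follow from scaling. The system (3.1) is invariant under

$$
(r,m,q,p_i,\Lambda,b)\to(\zeta r,\ \zeta^{N-1}m,\ \zeta^{N-1}q,\ \zeta p_i,\ \zeta^{-2}\Lambda,\ \zeta^{-1}b).
$$

By (4.1), this sends $\mu$ to $\zeta^{N-1}(\mu+m_{\log}\log\zeta)$. Differentiating at $\zeta=1$ and using (4.5), we find

$$
(N-1)M+\mathcal A=NTS+(N-1)\Phi_eQ_e+\sum_i\Phi_iQ_i-2\Lambda\Psi_\Lambda-b\Psi_b , \tag{4.7}
$$

where $\mathcal A=N\omega\,m_{\log}/16\pi$.

Planar black holes have the further symmetry $(r,m,q,p_i)\to(\zeta r,\zeta^{N+1}m,\zeta^Nq,\zeta^2p_i)$. It gives a generalized Smarr relation of the type found in [16],

$$
(N+1)M+\mathcal A=N(TS+\Phi_eQ_e)+2\sum_i\Phi_iQ_i . \tag{4.8}
$$

For even $D$ the anomaly $\mathcal A$ vanishes, and for equal fluxes both relations reduce to those of [5]. This proves part 2.

### 4.3 Specific heat

Vary $T$ with all other parameters fixed. Then $\delta\kappa_+/\kappa_+=\delta\log T+N\delta s_+$, and (3.13) gives

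$$
\delta\log T\;\delta s_+\ge(\delta s_+)^2 .
$$

Moreover $\delta s_+\ne0$, since otherwise $\delta\kappa_+$ and hence $\delta T$ would vanish. Thus $0<\partial s_+/\partial\log T\le1$, which is

$$
0<C_Q=T\Big(\frac{\partial S}{\partial T}\Big)_{Q_e,Q_i}\le(D-2)S . \tag{4.9}
$$

Equality in (3.13) requires $\kappa=\kappa_++(N+1)m$ for all $m$. Then $\log\kappa$ is linear in $s$, and (3.7) gives $w'=0$. So $\varepsilon\equiv0$, and the black hole is neutral and planar. That solution does attain equality, which proves part 3.

The free energy $M-TS$ is therefore analytic and strictly concave for all $T>0$. At fixed charges, there is no phase transition within this family. The ratio $S/T^{D-2}$ is non-increasing in $T$, and by (3.15) it tends to the value for the neutral planar black hole as $T\to\infty$.

## 5 Inner horizons and examples

### 5.1 Inner horizons

Let $D$ be odd, so that the direction $a=N$ carries no flux, and suppose that $p_i\ne0$. Subtracting two of the equations (2.6), we find

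$$
\Big(fr^N(u_N-u_{2i})_\rho\Big)_\rho=r^N\left(\frac{b^2(Z-\mathcal D^2)B_i^2}{2\sqrt Z\,(1+B_i^2)}-k_ie^{-\sigma_i}\right)>0 . \tag{5.1}
$$

For $b=\infty$, the first term on the right is $p_i^2e^{-2\sigma_i}/2$.

Equation (5.1) also holds behind the event horizon, as long as the $u_a$ remain smooth. The quantity differentiated on the left is strictly increasing and vanishes at $\rho_+$. It would vanish again at any second zero of $f$, so there is no regular inner horizon. This proves part 4.

The same proof applies in even dimensions if one flat factor carries no flux and another factor does. A similar integral argument was used for scalar deformations in [17].

### 5.2 Some explicit examples

**Isotropic solutions.** Let $N=2n$, $p_i=p$ and $k_i=k$. Then $\hat w(s\mathbf 1)=0$, and $\chi=A=0$ solves (3.1). The remaining equation is

$$
\frac{d}{dr}\big(r^{2n-1}f\big)=kr^{2n-2}-\frac{\Lambda_0}{n}r^{2n}-\frac{b^2}{2n}\sqrt{\Big(r^4+\frac{p^2}{b^2}\Big)^n+\frac{q^2}{b^2}} .
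$$

This is the quadrature of [5]. Our theorem shows that these solutions admit no anisotropic competitor of the form (2.3) with the same boundary data.

**Five dimensions.** For a planar horizon with flux $p$, the recursion gives

$$
\chi=\frac{L^2p^2\log r}{24\,r^4}(1,1,-2)+O(r^{-4}),\qquad m=\frac{r^4}{L^2}-\frac{p^2}{6}\log r-\mu+o(1).
$$

The anomaly is $\mathcal A=-\omega p^2/32\pi$, independent of $b$. For $b=\infty$ and $q=0$, this is the magnetic brane of [8]. The entropy found numerically there crosses over from $S\propto T$ to $S\propto T^3$, consistent with (4.9).

**Six dimensions.** For a planar horizon with two fluxes,

$$
\chi=\frac{L^2(p_1^2-p_2^2)}{16\,r^4}(1,1,-1,-1)+O(r^{-5}),\qquad m=\frac{r^5}{L^2}-\frac{p_1^2+p_2^2}{8}\,r-\mu+o(1).
$$

The solution is isotropic exactly when $p_1^2=p_2^2$.

## 6 Conclusion

We have classified the static homogeneous dyonic AdS black holes (2.3) of EBI theory, in all dimensions and for arbitrary fluxes. There is exactly one at each positive temperature. The proof rests on the convex functional (3.5) and the concavity identity (3.7). These also bound the specific heat, and the first law holds although no closed form of the general solution is available.

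The theorem does not cover extremal horizons, or spherical factors, for which $w$ need not be concave. It also makes no claim about inhomogeneous solutions or dynamical stability. Since the existence and uniqueness proof uses little about the matter beyond (W1)–(W3), it would be natural to apply it to other sources of anisotropy.

## References

[1] M. Born and L. Infeld, Proc. Roy. Soc. Lond. A **144** (1934) 425.

[2] E.S. Fradkin and A.A. Tseytlin, Phys. Lett. B **163** (1985) 123.

[3] A. García, H. Salazar and J.F. Plebański, Nuovo Cim. B **84** (1984) 65.

[4] T.K. Dey, hep-th/0406169; R.-G. Cai, D.-W. Pang and A. Wang, hep-th/0410158.

[5] S. Li, H. Lü and H. Wei, *Dyonic (A)dS black holes in Einstein-Born-Infeld theory in diverse dimensions*, arXiv:1606.02733.

[6] K. Meng and D.-B. Yang, *Black holes of dimensionally continued gravity coupled to Born-Infeld electromagnetic field*, arXiv:1712.08798.

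[7] S. Hervik and M. Ortaggio, *Universal p-form black holes in generalized theories of gravity*, arXiv:2007.05464.

[8] E. D'Hoker and P. Kraus, *Magnetic brane solutions in AdS*, arXiv:0908.3875.

[9] E. D'Hoker and P. Kraus, *Charged magnetic brane solutions in AdS₅ and the fate of the third law of thermodynamics*, arXiv:0911.4518.

[10] B. Meiring, I. Shyovitz, S. Waeber and A. Yarom, *Multiply charged magnetic black branes*, arXiv:2312.02802.

[11] M.A.G. Amano, *Holographic homogeneous black branes from anisotropic scaling*, arXiv:2611.20673.

[12] P.T. Chruściel, E. Delay and P. Klinger, *Non-singular spacetimes with a negative cosmological constant: IV. Stationary black hole solutions with matter fields*, arXiv:1708.04947.

[13] R.J. McCann, *A convexity principle for interacting gases*, Adv. Math. **128** (1997) 153.

[14] S. de Haro, K. Skenderis and S.N. Solodukhin, hep-th/0002230.

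[15] R.M. Wald, *Black hole entropy is the Noether charge*, gr-qc/9307038.

[16] H.-S. Liu, H. Lü and C.N. Pope, *Generalized Smarr formula and the viscosity bound for Einstein-Maxwell-dilaton black holes*, arXiv:1507.02294.

[17] S.A. Hartnoll, G.T. Horowitz, J. Kruthoff and J.E. Santos, *Gravitational duals to the grand canonical ensemble abhor Cauchy horizons*, arXiv:2006.10056.
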